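\documentclass{article}
\usepackage{amsmath,amssymb,theorem}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{{\cal H}^{n-1}}
\newcommand{\dive}{{\rm div}\,}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\res}{\lfloor}
\newcommand{\qed}{\hfill$\Box$}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[theorem]{Remark}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Dislocations in the edge set of\\[.3cm] Mumford-Shah minimizers for smooth images}
\vspace{.8cm}

\begin{minipage}{11.5cm}
{\footnotesize\centerline{\bf Abstract}\noindent
For a smooth datum $g$ we study, as $\eps\to0$, the minimizers of
$$
\int_\Om|\nabla u|^2\,dx+2\eps\Hn(S_u)+\eps^{-2}\int_\Om(u-g)^2\,dx .
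$$
This is the large-fidelity regime of Mumford and Shah, whose formal limit is unbounded below as soon as $|\nabla g|>1$ somewhere. In every dimension and for generic $g$ we determine the second term in the expansion of the minimum. It is an explicit multiple of $\eps|\log\eps|$, and it is the energy of dislocations in a pattern of nearly parallel edges. In the plane we deduce that the edge set of every minimizer has at least $(C_g-o(1))/\eps$ singular points, where $C_g$ is explicit and is positive, for instance, for $g=x_1x_2$ on a large disc. The lower bounds come from a family of calibrations.

\medskip\noindent{\bf Key words:} free-discontinuity problems, calibrations, microstructure, dislocations}
\end{minipage}
\end{center}

\section{Introduction}

The model of Mumford and Shah \cite{MS} approximates an image $g:\Om\to\R$ by a minimizer in $SBV(\Om)$ of
$$
\int_\Om|\nabla u|^2\,dx+\alpha\Hn(S_u)+\beta\int_\Om(u-g)^2\,dx,
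$$
where the jump set $S_u$ represents the edges and $\alpha,\beta>0$. Minimizers exist and their jump set is essentially closed \cite{DGCL,AFP}. In the plane the local structure has recently been settled \cite{Dea,OAI}: the edges form a locally finite union of $C^1$ arcs, whose only singular points are crack tips and triple junctions. Regularity theory does not tell where the edges of a given image lie, nor how many singular points they must have.

Precise information is available when $\alpha$ is fixed and $\beta$ is large. The edges then converge to those of $g$ \cite{Rich}. They are absent if $g$ is smooth \cite{ABDM}, and they coincide with those of $g$ if $g$ is Lipschitz off a regular closed hypersurface across which its jump is bounded away from zero \cite{Mor}. Smooth images begin to produce edges when $\alpha\sqrt\beta$ is of order one. After multiplying $g$ by a constant, this is the study of
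\begin{equation}\label{F}
F_\eps(u)=\int_\Om|\nabla u|^2\,dx+2\eps\Hn(S_u)+\eps^{-2}\int_\Om(u-g)^2\,dx,\qquad\eps\to0 .
\end{equation}
The problem of describing this limit goes back to \cite{MS}. There it is shown that an edge along a fixed smooth curve changes the energy, to first order, by $2\eps$ times the functional $E_\infty=\int(1-(\partial_\nu g)^2)\,d{\cal H}^1$. It is also observed that $E_\infty$ is unbounded below if $|\nabla g|>1$ somewhere, so that it cannot describe the minimizers. In one dimension the threshold is the ``gradient limit'' of Blake and Zisserman \cite{BZ}, above which a ramp breaks into a staircase. A first-order analysis of a rescaled Mumford-Shah functional by $\Gamma$-convergence, leading to an asymptotic distribution of the edges, is due to Rieger and Tilli \cite{RT}. For a piecewise constant variant with affine datum, Gobbino and Picenni \cite{GP} found entire local minimizers which are not one-dimensional. As far as we know, for $n\ge2$ and nonaffine $g$ neither the order of the next term of $\min F_\eps$ nor any lower bound for the number of singular points has been obtained. We answer both questions.

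For $s>1$ let $T=T(s)>0$ be the solution of
\begin{equation}\label{T}
s^2h(T)=1,\qquad h(T):=\tanh T-\frac{T}{\cosh^2T},
\end{equation}
and set
$$
\rho(s)=\frac1{2T},\qquad f(s)=s^2\tanh^2T,\qquad
\kappa(s)=\frac s{2\pi}\left|\frac{\sinh T}{T}-\frac{1+T\tanh T}{\cosh T}\right| .
$$
For $0\le s\le1$ set $f(s)=s^2$ and $\rho(s)=\kappa(s)=0$. To first order, the edges follow the level sets of $g$ and have density $\rho(|\nabla g|)/\eps$. Thus they try to form layers with wave vector $k/\eps$, where
$$
k=\rho(|\nabla g|)\,\frac{\nabla g}{|\nabla g|}.
$$
In general $k$ is not a gradient, and no family of unbroken layers has this wave vector. Our main results (Theorems \ref{main} and \ref{count}) measure the consequences.

\medskip\noindent{\it
Let $\Om\subset\R^n$, $n\ge2$, be a bounded Lipschitz open set, let $g\in C^3(\overline\Om)$, and assume that
\begin{equation}\label{H}
\nabla|\nabla g|\ne0\quad\text{at every point of $\overline\Om$ where $|\nabla g|=1$.}
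\end{equation}
Then, denoting by $\nabla_\tau$ the gradient along the level sets of $g$,
\begin{equation}\label{expansion}
\min F_\eps=\int_\Om f(|\nabla g|)\,dx+\eps|\log\eps|\int_\Om\kappa(|\nabla g|)\,\big|\nabla_\tau|\nabla g|\big|\,dx+o(\eps|\log\eps|).
\end{equation}
If $n=2$ and $\Sigma_\eps$ is the set of singular points of the edge set of a minimizer, then for every open $U\subset\Om$
\begin{equation}\label{number}
\liminf_{\eps\to0}\ \eps\,\#(\Sigma_\eps\cap U)\ge\int_{U\cap\{|\nabla g|>1\}}|\curl k|\,dx .
\end{equation}}

If $g$ is $C^\infty$, then by Sard's theorem $tg$ satisfies \eqref{H} for almost every $t>0$. The zeros of $\kappa$ in $(1,\infty)$ are isolated. Hence the second integral in \eqref{expansion}, and the integral in \eqref{number} with $U=\Om$, are positive unless $\nabla_\tau|\nabla g|$ vanishes identically on $\{|\nabla g|>1\}$. We also show that the gradient limit is exact and local in every dimension: for small $\eps$ there are no edges at all in a given compact subset of $\{|\nabla g|<1\}$.

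We now describe the proof. The lower bounds use the calibration method of Alberti, Bouchitt\'e and Dal Maso \cite{ABDM}, written for the variable $w=(u-g)/\eps$. One calibration, built from the translates of the optimal staircase, gives the first term of \eqref{expansion}. To get the exact second term we need the exact cost of tilting and compressing the layers, against competitors with arbitrary jump sets. We therefore calibrate all nearby staircases as well. On a tilted edge $\nabla u$ has a tangential component, while the flux of a calibration across the edge must be normal. This conflict is met, for a single edge and large $\beta$, in \cite{Mor}. Here we resolve it by a Lagrange multiplier for the oriented density of the edges. Averaging the resulting inequalities yields a circle-valued phase whose energy is of Ginzburg-Landau type, with magnetic field $\curl k/\eps$, in agreement with de Gennes' analogy between layered media and superconductors \cite{dG}. We conclude by the ball construction of Jerrard and Sandier \cite{Jer,San}; the logarithm is the one found for intermediate fields in \cite{SS}. Finally, a vortex which encloses no singular point has even degree, and is therefore too expensive.

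The paper is organized as follows. Section 2 contains notation and the results that we quote. In Section 3 we prove the upper bound. In Section 4 we construct the calibrations and prove \eqref{expansion}. Section 5 is devoted to \eqref{number}.

\section{Preliminary Results}

Throughout, $\Om$ is bounded and Lipschitz and $g$ is the restriction of a function in $C^3_c(\R^n)$. Condition \eqref{H} is assumed only when stated. We write
$$
\xi=\nabla g,\qquad s=|\xi|,\qquad e=\xi/s
$$
($e$ is any unit vector where $s=0$), and we regard functions of $s$ as functions of $x$. We denote by $u_\eps$ any minimizer of $F_\eps$ and by $F_\eps(u;U)$ the energy in $U$. On a jump set, $w^+>w^-$ are the traces and the normal $\nu$ points towards $w^+$. Constants never depend on $\eps$, and $a\asymp b$ means that $a/b$ lies between two positive constants.

The first result is the density lower bound of \cite{DGCL}, in the form of \cite[Theorem 7.21]{AFP}, applied to $u_\eps/\sqrt{2\eps}$.

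\begin{theorem}\label{dlb}
Minimizers $u_\eps$ exist, $\|u_\eps\|_\infty\le\|g\|_\infty$, and $\Hn(\Om\cap\overline{S_{u_\eps}}\setminus S_{u_\eps})=0$. There are $\theta_0,r_0>0$, depending only on $n$ and $\|g\|_\infty$, such that $\Hn(S_{u_\eps}\cap B_r(x))\ge\theta_0r^{n-1}$ whenever $x\in\overline{S_{u_\eps}}$, $B_r(x)\subset\Om$ and $r\le r_0\eps^3$.
\end{theorem}

The second is the ball growth lemma \cite[Lemma 4.1 and Theorem 4.2]{SS}.

\begin{lemma}\label{balls}
Let finitely many closed discs in $\R^2$ be given, with sum of the radii $R_0$. There are finite families ${\cal B}(t)$, $t\ge0$, of disjoint closed discs whose unions contain the given discs and increase with $t$, such that the radii $r(B)$, $B\in{\cal B}(t)$, have sum $R_0\exp t$. Except at finitely many times, each disc grows concentrically at unit exponential rate. In particular, for every Borel function $H\ge0$,
$$
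\int_{\R^2}H\,dy\ge\int_0^{t_1}\sum_{B\in{\cal B}(t)}r(B)\int_{\partial B}H\,d{\cal H}^1\,dt .
$$
\end{lemma}

We now collect some elementary computations. Since $h'=2T\tanh T/\cosh^2T$, the function $h$ increases from $0$ to $1$, and \eqref{T} defines a smooth function $T(s)$. Put
$$
m=\sqrt f,\qquad c=s^2-f,\qquad\lambda=\rho/s,
$$
so that $k=\lambda\xi$. For $s>1$ we have $m=s\tanh T$, $c=s^2/\cosh^2T$, and
\begin{equation}\label{elem}
\int_0^m\frac{dt}{\sqrt{t^2+c}}=T,\qquad 2\int_0^m\big(s-\sqrt{t^2+c}\big)\,dt=sm-cT=1,
\end{equation}
\begin{equation}\label{deriv}
c'=\frac{2m}T,\qquad\rho'=\frac{h(T)\cosh^2T}{2sT^3\tanh T}.
\end{equation}
In particular $f$ is of class $C^1$, and as $s\downarrow1$
\begin{equation}\label{asym}
s-1\asymp T\exp(-2T),\quad T\asymp|\log(s-1)|,\quad c\asymp\frac{s-1}T,\quad\lambda'\asymp\frac1{(s-1)T^2}.
\end{equation}

For $q\in\R^n\setminus\{0\}$ put
$$
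\hat q=\frac q{|q|},\quad T_q=\frac1{2|q|},\quad s_q=\xi\cdot\hat q,\quad\xi_q=\xi-s_q\hat q,\quad m_q=s_q\tanh T_q,\quad c_q=\frac{s_q^2}{\cosh^2T_q},
$$
and
$$
G(q,\xi)=|\xi|^2+2|q|-2|q|s_q^2\tanh T_q .
$$
This is the energy density of the staircase with wave vector $q/\eps$ (see Lemma \ref{layers}). Differentiating, we get
\begin{equation}\label{sigma}
\nabla_qG=2\big(1-s_q^2h(T_q)\big)\hat q-4m_q\xi_q,\qquad G-q\cdot\nabla_qG=|\xi|^2-c_q .
\end{equation}
Let $s>1$. Then $G(k,\xi)=f$ and $\nabla_qG(k,\xi)=0$, and $A:=\nabla_q^2G(k,\xi)$ is given by
$$
A=A_\parallel\,e\otimes e+A_\perp(I-e\otimes e),\qquad A_\parallel=\frac{8s^2T^3\tanh T}{\cosh^2T},\qquad A_\perp=8s^2T\tanh T .
$$
Let $\Gamma(x)$ be the Gram matrix of the vectors $\lambda'\xi$, $\nabla s$ for the scalar product $A(x)$. By \eqref{deriv} and $s\lambda'=\rho'-\rho/s$,
\begin{equation}\label{K}
K:=\frac{\sqrt{\det\Gamma}}{8\pi}=\frac{\sqrt{A_\parallel A_\perp}}{8\pi}\,s|\lambda'|\,|\nabla_\tau s|=\kappa(s)|\nabla_\tau s| .
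\end{equation}
We set $K=0$ where $s\le1$. Viewing $k$ as a $1$-form, we have $dk=\lambda'\,ds\wedge dg$. In the plane, therefore, $8\pi K=\sqrt{\det A}\,|\curl k|$.

Under \eqref{H}, the level sets $\overline\Om\cap\{s=t\}$ have uniformly bounded area for $t$ close to $1$. By the coarea formula, for small $\delta$ and $H\ge0$,
\begin{equation}\label{coarea}
\int_{\Om\cap\{1<s<1+\delta\}}H(s)\,dx\le C\int_1^{1+\delta}H(t)\,dt .
\end{equation}
Since $\kappa\le C(s-1)^{-1/2}$ near $s=1$, the function $K$ is then integrable.

\section{Technical Estimates}

\subsection{Layered competitors}

For $U\subset\Om$ open, let $I_\eps(U)$ be the infimum of $F_\eps(\cdot\,;U)$ over bounded functions in $SBV(U)$. If finitely many disjoint open sets $U_i\subset\Om$ cover almost all of $\Om$, gluing gives
\begin{equation}\label{glue}
\min F_\eps\le\sum_iI_\eps(U_i)+2\eps\sum_i\Hn(\partial U_i).
\end{equation}

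\begin{lemma}\label{layers}
Let $\chi:U\to[0,1]$ be locally Lipschitz. Let $\varphi$ be an $\R/\Z$-valued function of class $C^2$ near the support of $\chi$, with $q:=\eps\nabla\varphi\neq0$ there. Then
\begin{multline}\label{layer}
I_\eps(U)\le\int_{\{\chi=1\}}G(q,\xi)\,dx+\int_{\{\chi<1\}}s^2\,dx+\int_{\{0<\chi<1\}}2|q|\,dx\\
+C\eps^2\int_{\{\chi>0\}}\Big(|q|+|q||\nabla\chi|^2+\frac{|\nabla q|^2}{|q|}\Big)\,dx,
\end{multline}
where $C$ depends only on $n$ and $\|g\|_{C^2}$.
\end{lemma}
{\sc Proof.} For $y\in[-\frac12,\frac12)$ let $S(y,T)=\sinh(2Ty)/\cosh T$ and $W(y,x)=-s_qS(y,T_q)$, and extend $W$ periodically in $y$. We average over $t\in[0,1)$ the energy of
$$
u_t=g+\eps\chi W(\varphi+t,x).
$$
The jump set of $u_t$ lies in $\{\chi>0,\ \varphi+t=\frac12\}$. By the coarea formula, the average surface energy is at most $\int_{\{\chi>0\}}2|q|\,dx$. Next,
$$
\nabla u_t=(\xi+\chi q\,\partial_yW)+\eps\nabla_x(\chi W).
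$$
The first term is even in $y$ and the second is odd, so their product has zero average. Moreover
$$
\int\big(|\xi+\chi q\,\partial_yW|^2+\chi^2W^2\big)\,dy=s^2-(2\chi-\chi^2)\,2|q|s_q^2\tanh T_q .
$$
It remains to bound $\int|\nabla_x(\chi W)|^2dy$. We have $\int S^2dy=h(T)/(2T)$, and for $y\ge0$
$$
\partial_TS=-(1-2y)\frac{\cosh(2Ty)}{\cosh T}+\frac{\cosh(T(1-2y))}{\cosh^2T},
$$
whence $\int|\partial_TS|^2dy\le CT^{-3}$. Since $|\nabla T_q|\le2T_q^2|\nabla q|$ and $|\nabla s_q|\le C(1+|\nabla q|/|q|)$, the lemma follows.\qed

\medskip
We shall use phases containing rows of vortices. Given an invertible $2\times2$ matrix $L$, fix a smooth map $\Theta:((\R/\Z)\times\R)\setminus\{0\}\to\R/\Z$ such that
$$
\Theta(\zeta)=0\ \text{ for }\zeta_2\le-\tfrac14,\qquad\Theta(\zeta)=\zeta_1\ \text{ for }\zeta_2\ge\tfrac14,\qquad\Theta(\zeta)=\pm\frac{\arg(L\zeta)}{2\pi}\ \text{ near }0 .
$$
Such a map exists for the sign which makes the degrees match. Let $|\zeta|$ be the distance from $0$ on the cylinder. For $|\zeta|<1$ we have $|\nabla\Theta|\le C|\zeta|^{-1}$ and $|\nabla^2\Theta|\le C|\zeta|^{-2}$.

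Put $\ell=\sqrt\eps$. For $y\in[0,1)^2$ and $j\in\Z$ let
$$
s_j=(j+y_2)\ell,\qquad\lambda_j=\lambda(s_j),\qquad\Delta_j=\lambda_{j+1}-\lambda_j .
$$
Given $d_j\in(0,1]$ and $r_j\in(0,\frac18)$, define in the band $\{s_j\le s<s_{j+1}\}$
\begin{gather*}
\zeta=\Big(\frac{\Delta_jg}\eps+y_1,\ \frac{s-s_j-\ell/2}{\ell d_j}\Big),\qquad
\varphi=\frac{\lambda_jg}\eps+jy_1+\Theta(\zeta),\\
\chi=\min\{(|\zeta|/r_j-1)_+,1\}.
\end{gather*}
Near $\{s=s_{j+1}\}$ the definitions in the two adjacent bands both give $\chi=1$ and $\varphi=\lambda_{j+1}g/\eps+(j+1)y_1$. We have
\begin{equation}\label{qk}
q-k=(\lambda_j-\lambda)\xi+\Delta_j\,\partial_1\Theta\,\xi+\frac\ell{d_j}\,\partial_2\Theta\,\nabla s .
\end{equation}
We shall average \eqref{layer} over $y$. For fixed $x$, the pair $(\zeta_1,d_j\zeta_2)$ is then uniformly distributed in $(\R/\Z)\times[-\frac12,\frac12)$.

\subsection{Estimates away from the threshold}

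\begin{lemma}\label{away}
Let $U\subset\Om$ be open with $\inf_Us>1$, and let $\Gamma_0$ be a positive definite matrix with $\Gamma\le\Gamma_0$ in $U$. Then, for small $\eps$,
$$
I_\eps(U)\le\int_Uf\,dx+\eps|\log\eps|\frac{\sqrt{\det\Gamma_0}}{8\pi}|U|+C\eps .
$$
\end{lemma}
{\sc Proof.} Take $L=\Gamma_0^{-1/2}$, $d_j=1$ and $r_j=R\ell$. Since $\Delta_j=\ell\lambda'+O(\ell^2)$, on the support of $\chi$ formula \eqref{qk} gives
$$
q-k=\ell\big(\partial_1\Theta\,\lambda'\xi+\partial_2\Theta\,\nabla s\big)+O(\ell).
$$
For a large constant $R$ we thus have $|q-k|\le C\ell/|\zeta|\le|k|/2$ there. Also $|\nabla\zeta|\le C/\ell$, so that $|\nabla q|\le C|\zeta|^{-2}$ and $\eps|\nabla\chi|\le C$. Where $\chi<1$, the integrand in \eqref{layer} is bounded, and this happens with probability $O(\eps)$. Where $\chi=1$, by Taylor's formula it is at most
$$
f+\frac\eps2\,\Gamma_0\nabla\Theta\cdot\nabla\Theta+C\Big(\frac{\ell^2}{|\zeta|}+\frac{\ell^3}{|\zeta|^3}+\frac{\ell^4}{|\zeta|^4}\Big).
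$$
The integral of the last term over $\{|\zeta|\ge R\ell\}$ is $O(\eps)$. Near $0$ we have $\Gamma_0\nabla\Theta\cdot\nabla\Theta=(2\pi|L\zeta|)^{-2}$, so the integral of the middle term is
$$
\frac\eps2\,\frac{\sqrt{\det\Gamma_0}}{2\pi}\log\frac1\ell+O(\eps).
$$
This is the required bound.\qed

\subsection{Estimates near the threshold}

As $s\downarrow1$ the layers move apart and the density $|dk|/\eps$ of the vortices blows up. We compensate by stretching the vortices along the layers.

\begin{lemma}\label{near}
Assume \eqref{H}. There is $C$ such that, for all small $\delta$ and $2\sqrt\eps<\delta$, the set $U=\Om\cap\{1+2\sqrt\eps<s<1+\delta\}$ satisfies
$$
I_\eps(U)\le\int_Uf\,dx+C|\log\delta|^{-1/2}\,\eps|\log\eps| .
$$
\end{lemma}
{\sc Proof.} Take $L=I$, $d_j=T(s_j)^{1/2}\ell/\Delta_j$ and $r_j=R\,T(s_j)\Delta_j$. Fix $x\in U$, and let $T=T(s(x))\le C|\log\eps|$. In the band containing $x$, both $s_j-1$ and $s_{j+1}-1$ are comparable to $s-1$. By \eqref{asym},
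$$
\Delta_j\asymp\Delta:=\frac\ell{(s-1)T^2}\le\frac1{T^2},\qquad d_j\asymp d:=(s-1)T^{5/2},\qquad r_j\asymp RT\Delta .
$$
So $d_j\le1$ and $\ell\le r_j<\frac18$ if $\delta$ is small, once $R$ has been fixed. The probability that $|\zeta|<t$ is at most $Cdt^2$, and $|\nabla\zeta|\le C\Delta/\eps$. We distinguish three cases.

If $|\zeta|\ge1$, then $\chi=1$ and $q$ equals $\lambda_j\xi$ or $\lambda_{j+1}\xi$ near $x$. Hence $|q-k|\le C\Delta$ and $T_q=T+O(1)$. The second derivative of $t\mapsto G(te,\xi)$ is given by the formula for $A_\parallel$, with $1/(2t)$ in place of $T$. Between $\rho$ and $|q|$ it is at most $CT^2(s-1)$. The integrand in \eqref{layer} therefore exceeds $f$ by at most
$$
CT^2(s-1)\Delta^2+C\eps^2T\le\frac{C\eps}{(s-1)T^2}.
$$

If $r_j\le|\zeta|<1$, then \eqref{qk} gives $|q-k|\le C\Delta/|\zeta|\le|k|/2$, provided $R$ is a large constant. The component $q_\perp$ of $q$ orthogonal to $e$ satisfies $|q_\perp|\le CT^{-1/2}\Delta/|\zeta|$. Hence
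$$
G(q,\xi)-f=G(|q|e,\xi)-f+\frac{2s^2|q_\perp|^2}{|q|}\tanh T_q\le C\frac{\Delta^2}{|\zeta|^2}.
$$
Moreover $\eps|\nabla q|\le C\eps+C\Delta^2|\zeta|^{-2}$ and $\Delta/|\zeta|\le C/T$, so that
$$
\eps^2\big(|q|+|\nabla q|^2/|q|\big)\le C\eps^2T+C\Delta^2|\zeta|^{-2}.
$$
The average of $\Delta^2|\zeta|^{-2}$ over this range is at most $Cd\Delta^2|\log\eps|$.

Finally, where $\chi<1$ we must also account for $s^2-f=c$ and, if $\chi>0$, for $2|q|$ and $\eps^2|q||\nabla\chi|^2$. All three are at most $C/T$, and this case has probability at most $CdT^2\Delta^2$. It contributes at most $CTd\Delta^2\le Cd\Delta^2|\log\eps|$.

Since $d\Delta^2=\eps(s-1)^{-1}T^{-3/2}$, the averaged integrand is at most
$$
f+\frac{C\eps|\log\eps|}{(s-1)|\log(s-1)|^{3/2}},
$$
and we conclude by \eqref{coarea}.\qed

\begin{prop}\label{upper}
We have $\min F_\eps\le\int_\Om f\,dx+o(1)$. If \eqref{H} holds, then
$$
\min F_\eps\le\int_\Om f\,dx+\eps|\log\eps|\int_\Om K\,dx+o(\eps|\log\eps|).
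$$
\end{prop}
{\sc Proof.} For the first statement, cut $\Om$ by a fine cubical grid and choose a point $x_i$ in each piece. If $s(x_i)\le1$, use $u=g$ in that piece. Otherwise use Lemma \ref{layers} with $\chi=1$ and $\varphi=k(x_i)\cdot x/\eps$. Apply \eqref{glue}, let $\eps\to0$, and refine the grid.

For the second, use $u=g$ in $\{s<1+2\sqrt\eps\}$. By \eqref{asym} and \eqref{coarea}, the energy there exceeds the integral of $f$ by $O(\eps)$. Use Lemma \ref{near} in the adjacent strip. Given $\delta'>0$, cut $\Om\cap\{s>1+\delta\}$ by a grid so fine that in each piece $\Gamma\le\Gamma_0\le\Gamma+2\delta'I$ for some constant positive definite $\Gamma_0$, and apply Lemma \ref{away}. Gluing costs $O(\eps)$. Let $\eps\to0$, then $\delta'\to0$, then $\delta\to0$, and recall \eqref{K}.\qed

\section{The calibration}

For a competitor $u$ we write $w=(u-g)/\eps$, $p=\eps\nabla w$ and $S=S_w$. Then $F_\eps(u;\cdot)$ is the measure
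$$
{\cal E}=(|\xi+p|^2+w^2)\,dx+2\eps\Hn\res S .
$$

\subsection{The optimal staircase}

Define
$$
P(t,s)=2\int_0^t\big(s-\sqrt{\tau^2+c}\big)_+\,d\tau,\qquad\Phi(t,x)=P(t,s)\,e .
$$
By \eqref{elem} and \eqref{deriv}, $P$ is nondecreasing in $t$, $|P|\le\min\{s^2,1\}$, and $|\partial_sP|\le2m$. So $\Phi$ is Lipschitz in $x$, uniformly in $t$, and $\partial_t\Phi$ is bounded and continuous. With $a_0=\min\{\sqrt{w^2+c},s\}$ we introduce the nonnegative measure
$$
\mu[u]=\big(|p+a_0e|^2+(w^2-m^2)_+\big)\,dx+\eps\big(2-(P(w^+,s)-P(w^-,s))\,e\cdot\nu\big)\Hn\res S .
$$

\begin{lemma}\label{identity}
For every Lipschitz open set $U\subset\Om$ and every $u$ of finite energy,
$$
\Big|F_\eps(u;U)-\int_Uf\,dx-\mu[u](U)\Big|\le C\eps\big(|U|+\Hn(\partial U)\big).
$$
\end{lemma}
{\sc Proof.} Completing the square,
$$
|\xi+p|^2+w^2=f+|p+a_0e|^2+(w^2-m^2)_++\partial_t\Phi(w,x)\cdot p .
$$
The chain rule in $SBV$, applied to mollifications of $\Phi$ in $x$, gives
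$$
\eps\,\dive[\Phi(w,x)]=(\partial_t\Phi\cdot p+O(\eps))\,dx+\eps\big(\Phi(w^+,x)-\Phi(w^-,x)\big)\cdot\nu\,\Hn\res S .
$$
Integrate over $U$ and use the divergence theorem together with $|\Phi|\le1$.\qed

\medskip
We write $\mu_\eps=\mu[u_\eps]$. The first-order statements i) and ii) below are included for completeness; compare \cite{RT}. Statement iii) is a local version, with the exact threshold, of the absence of edges proved in \cite{ABDM}.

\begin{theorem}\label{first}
As $\eps\to0$ the following hold.
\begin{description}
\item{i)} $\min F_\eps\to\int_\Om f\,dx$.
\item{ii)} $\eps\Hn\res S_{u_\eps}\to\rho\,dx$ weakly, and $\eps\int_{S_{u_\eps}}|\nu-e|^2\,d\Hn\to0$.
\item{iii)} Every compact subset of $\Om\cap\{s<1\}$ is disjoint from $S_{u_\eps}$ for small $\eps$.
\end{description}
\end{theorem}
{\sc Proof.} Lemma \ref{identity} and Proposition \ref{upper} give i) and $\mu_\eps(\Om)\to0$. The surface density of $\mu_\eps$ is at least $\eps|\nu-e|^2/2$, which proves the second part of ii). For Lipschitz $U$ we also get $F_\eps(u_\eps;U)\to\int_Uf\,dx$. Applying Lemma \ref{identity} to $g/t$ and $u_\eps/t$, with $t>0$, and subtracting,
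$$
2(t^2-1)\,\eps\Hn(S_{u_\eps}\cap U)\ge\int_U\big(t^2f(s/t)-f(s)\big)\,dx-o(1).
$$
By \eqref{elem} and \eqref{deriv}, $2f-sf'=4\rho$. Letting $t\to1$ from both sides we obtain $\eps\Hn(S_{u_\eps}\cap U)\to\int_U\rho\,dx$, and ii) follows.

For iii), consider concentric balls $B_t$ with $\overline{B_{2R}}\subset\Om\cap\{s<1\}$. Let $v$ be the bounded solution of $v-\eps^2\Delta v=g$ in $\R^n$. It is the convolution of $g$ with an approximate identity. Hence there is $\tau<1$ such that $\sup_{B_{2R}}|\nabla v|+\eps\|\Delta v\|_\infty\le\tau$ for small $\eps$. Put
$$
D(\omega;U)=\int_U(\eps^2|\nabla\omega|^2+\omega^2)\,dx+2\eps\Hn(S_\omega\cap U),
$$
$$
{\cal L}(\omega;U)=2\eps\int_U(\nabla v\cdot\nabla\omega+\omega\Delta v)\,dx .
$$
Then $F_\eps(v+\eps\omega;U)=F_\eps(v;U)+D(\omega;U)+{\cal L}(\omega;U)$. The function $Y(t)=2\int_0^t(1-|t'|)_+dt'$ satisfies
$$
|Y|\le1,\qquad0\le2-Y'\le2|t|,\qquad|2t-Y|\le t^2 .
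$$
If $\omega$ is bounded and has compact support in $U\subset B_{2R}$, we subtract from ${\cal L}$ the integral of $\eps\,\dive(Y(\omega)\nabla v)$, which is zero. This gives $|{\cal L}(\omega;U)|\le\tau D(\omega;U)$.

Now let $\omega=(u_\eps-v)/\eps$. Take a cut-off function $\chi$ equal to $1$ on $B_t$, supported in $B_{t+\eps}\subset B_{2R}$, with $|\nabla\chi|\le2/\eps$. Comparing $u_\eps$ with $v+\eps(1-\chi)\omega$ we find
\begin{align*}
D(\omega;B_t)&\le D((1-\chi)\omega;B_{t+\eps})+\tau D(\chi\omega;B_{t+\eps})\\
&\le\tau D(\omega;B_t)+CD(\omega;B_{t+\eps}\setminus B_t).
\end{align*}
Thus $D(\omega;B_t)\le\theta D(\omega;B_{t+\eps})$ with $\theta<1$ independent of $t$ and $\eps$. Since $D(\omega;B_{2R})\le2F_\eps(u_\eps)+2F_\eps(v)\le C$, iteration gives $\eps\Hn(S_{u_\eps}\cap B_R)\le C\theta^{R/\eps}$. By Theorem \ref{dlb}, $S_{u_\eps}\cap B_{R/2}=\emptyset$ for small $\eps$.\qed

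\subsection{Tilted and compressed staircases}

From now on $u=u_\eps$. Fix $x_0\in\Om$ with $s(x_0)>1$, and put
$$
m_0=m(s(x_0)),\qquad\vartheta=\tfrac14\min\{1,m_0\},\qquad\bar m=m_0+\vartheta .
$$
Let $\bar w$ be the truncation of $w$ to $[-\bar m,\bar m]$. We define the set of full jumps and its oriented density by
$$
S^*=\{x\in S:\ \bar w^+\ge m_0-\vartheta,\ \bar w^-\le-m_0+\vartheta\},\qquad N=\eps\,\nu\,\Hn\res S^* .
$$
Let $a=a(t,x)=\sqrt{t^2+c}$, evaluated at $t=\bar w$ unless otherwise indicated. On $S^*$ let $\alpha_\pm=\pm\bar w^\pm-m$. For $x$ near $x_0$ and $q$ near $k(x_0)$ our calibrations are
$$
\Phi^q(t,x)=2\int_0^t\big(\xi-\sqrt{\tau^2+c_q}\;\hat q\big)\,d\tau,\qquad|t|\le\bar m .
$$

\begin{lemma}\label{tilt}
There are a ball $Q_0$ centred at $x_0$ and $z_0,c_0,C_0>0$ such that the measure
$$
\mu:={\cal E}-f\,dx-\eps\,\dive[\Phi^{k(x)}(\bar w,x)]+C_0\eps\,dx
$$
has the following properties in $Q_0$. First,
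\begin{multline}\label{coercive}
\mu\ge c_0\Big[\big(|p+ae|^21_{\{|w|<\bar m\}}+1_{\{|w|\ge\bar m\}}+\eps\big)\,dx\\
+\eps(\alpha_+^2+\alpha_-^2+|\nu-e|^2)\Hn\res S^*+\eps\Hn\res(S\setminus S^*)\Big].
\end{multline}
Second, for every constant vector $z$ with $|z|\le z_0$,
\begin{equation}\label{tangent}
\mu\ge\sigma\cdot(N-k\,dx)+\big(G(k+z,\xi)-f-\sigma\cdot z\big)\,dx+\eps\,\dive[Y^z(\bar w,x)],
\end{equation}
where $\sigma(x)=\nabla_qG(k(x)+z,\xi(x))$ and $Y^z=\Phi^{k(x)+z}-\Phi^{k(x)}$.
\end{lemma}
{\sc Proof.} Let $q=k(x)+z$. Each condition below holds if $Q_0$ and $z_0$ are small enough. In particular we assume $|m_q-m_0|\le\vartheta/2$.

\begin{itemize}\item{\it The bulk term.}\end{itemize}
Where $|w|<\bar m$, by \eqref{sigma},
$$
|\xi+p|^2+w^2=\big|p+\sqrt{w^2+c_q}\,\hat q\big|^2+\partial_t\Phi^q\cdot p+G(q,\xi)-\sigma\cdot q .
$$
Where $|w|\ge\bar m$ we have $\nabla\bar w=0$ a.e. There the left-hand side is at least $\bar m^2$, which exceeds $G-\sigma\cdot q=|\xi|^2-c_q$ by a positive constant, because the latter is close to $m_0^2$.

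\begin{itemize}\item{\it Full jumps.}\end{itemize}
Direct integration and \eqref{sigma} give
$$
\Phi^q(m_q,x)-\Phi^q(-m_q,x)=4m_q\xi_q+2s_q^2h(T_q)\hat q=2\hat q-\sigma .
$$
On $S^*$ put $\beta_\pm=\pm\bar w^\pm-m_q$ and $R_\pm=2\int_{m_q}^{m_q+\beta_\pm}(\sqrt{\tau^2+c_q}-s_q)\,d\tau$. The integrand vanishes at $m_q$ and its derivative lies between some $c_1>0$ and $1$. Hence $c_1\beta_\pm^2\le R_\pm\le\beta_\pm^2\le\frac14$. We have
$$
\Lambda:=\Phi^q(\bar w^+,x)-\Phi^q(\bar w^-,x)+\sigma=(2-R_+-R_-)\hat q+2(\beta_++\beta_-)\xi_q .
$$
Since $\xi_q\perp\hat q$,
$$
|\Lambda|^2\le4-(3c_1-8|\xi_q|^2)(\beta_+^2+\beta_-^2)\le4,
$$
as $\xi_q$ is small. If $z=0$, then $\sigma=0$, $\xi_q=0$ and $\beta_\pm=\alpha_\pm$, so that
$$
2-\Lambda\cdot\nu\ge c_1(\alpha_+^2+\alpha_-^2)+\tfrac12|\nu-e|^2 .
$$

\begin{itemize}\item{\it The other jumps.}\end{itemize}
For $x=x_0$ and $z=0$, the vector $\Phi^q(t,x)$ is a multiple of $e$ with coefficient in $[-1,1]$, and the coefficient equals $\pm1$ only at $t=\pm m_0$. By compactness and continuity there is $c_2>0$ such that $|\Phi^q(\bar w^+,x)-\Phi^q(\bar w^-,x)|\le2-c_2$ on $S\setminus S^*$.

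\medskip
We now expand $\eps\,\dive[\Phi^q(\bar w,x)]$ by the chain rule; the derivative in $x$ contributes $O(\eps)\,dx$. For $z=0$ the three steps give \eqref{coercive}. For general $z$ they give
$$
{\cal E}\ge(G(q,\xi)-\sigma\cdot q)\,dx+\sigma\cdot N+\eps\,\dive[\Phi^q(\bar w,x)]-C\eps\,dx,
$$
which implies \eqref{tangent} if $C_0\ge C$.\qed

\medskip
By the divergence theorem and Lemma \ref{identity}, for every ball $Q\subset Q_0$
\begin{equation}\label{same}
\mu(Q)=\mu_\eps(Q)+O(\eps).
\end{equation}

We next extract a smooth phase from $w$. Fix $\gamma\in(0,\frac1{14})$ and put $M=\eps^{-\gamma}$, $r=M\eps$. Let $\eta\in C^\infty_c(B_1)$ be a probability density and $\eta_r(y)=r^{-n}\eta(y/r)$. We write $\langle\cdot\rangle$ for convolution with $\eta_r$. If $B_{2r}(x)\subset Q_0$, set
$$
X(x)=\big(r^{-n}\mu(B_r(x))\big)^{1/2},
$$
and call $x$ {\it good} if $X(x)\le M^{-2}$. Note that $\sqrt\eps\le CX$ by \eqref{coercive}. Define
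$$
\theta(t,x)=-\rho\,{\rm arsinh}(t/\sqrt c),\qquad\psi=\exp(2\pi i\,\theta(\bar w,\cdot)),
$$
$$
\psi_x(y)=\psi(y)\exp\big(2\pi i\,k(x)\cdot(x-y)/\eps\big),\qquad\Psi(x)=\int\eta_r(x-y)\psi_x(y)\,dy .
$$
The function $\Psi$ is of class $C^1$.

\begin{lemma}\label{phase}
For small $\eps$, at every good point $|\Psi|\ge1-C/M$. Writing locally $\Psi=|\Psi|\exp(2\pi i\varphi)$, at every good point we have
\begin{equation}\label{GL}
|\eps\nabla\varphi-k|\le CX,\qquad\tfrac12A(\eps\nabla\varphi-k)\cdot(\eps\nabla\varphi-k)\le\langle\mu\rangle+CM^{-1/2}X^2 .
\end{equation}
The constant $C$ may depend on $\gamma$.
\end{lemma}
{\sc Proof.} Fix a good point $x$ and let $B=B_r(x)$. We abbreviate $\eta_r(x-y)$ to $\eta_r$. Comparing $u_\eps$ with the function equal to $g$ in $B$ and to $u_\eps$ outside, we get $\eps\Hn(S\cap B)\le Cr^n$. Consider the measure
\begin{multline*}
\omega=\big(|p+ae|1_{\{|w|<\bar m\}}+1_{\{|w|\ge\bar m\}}+r\big)\,dy\\
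+\eps(|\alpha_+|+|\alpha_-|+|\nu-e|)\Hn\res S^*+\eps\Hn\res(S\setminus S^*).
\end{multline*}
By \eqref{coercive}, the Cauchy-Schwarz inequality and $r\le\sqrt\eps$, we have $\omega(B)\le Cr^nX$, where $X=X(x)$. For every function $H(t,y)$ of class $C^1$ the chain rule gives
\begin{equation}\label{chain}
\eps D[H(\bar w,y)]=-a\,\partial_tH(\bar w,y)\,e\,dy+\big(H(m,y)-H(-m,y)\big)N+O(\|H\|_{C^1}\omega).
\end{equation}

{\sc Claim 1.} If $Y(t,y)$ is of class $C^1$ and odd in $t$, then
$$
\Big|\eps\int\nabla\eta_r\;Y(\bar w,y)\,dy\Big|\le C\|Y\|_{C^1}\frac XM .
$$

Put $Y_0=Y$, and define $Y_{j+1}$ by the conditions $-a\,\partial_tY_{j+1}=Y_j$ and $\int_{-m}^mY_{j+1}a^{-1}dt=0$. The latter also holds for $Y_0$. Hence $Y_{j+1}(m,y)=Y_{j+1}(-m,y)$ for all $j\ge0$, and $\|Y_j\|_{C^1}\le C_j\|Y\|_{C^1}$. Apply \eqref{chain} to $Y_{j+1}$ and multiply by $e(x)$, noting that $e(x)\cdot e(y)=1+O(r)$. For $\phi\in C_c^\infty(B)$ we obtain
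$$
\int\phi\,Y_j(\bar w,y)\,dy=-\eps\int\partial_{e(x)}\phi\;Y_{j+1}(\bar w,y)\,dy+O\big(\|Y\|_{C^1}\|\phi\|_\infty r^nX\big).
$$
We start from the components of $\eps\nabla\eta_r$, which are $O(r^{-n}/M)$, and iterate. Each step gains a factor $1/M$. After $\lceil1/\gamma\rceil$ steps the remaining integral is $O(\eps\|Y\|_{C^1})$. Since $\eps\le CX/M$, the claim is proved.

\medskip
{\sc Claim 2.} The vector $z=\langle N-k\,dy\rangle(x)$ satisfies $|z|\le CX$ and
$$
\tfrac12A(x)z\cdot z\le\langle\mu\rangle(x)+CX^2/M .
$$

By \eqref{elem}, $\theta(\pm m,y)=\mp\frac12$, and $-a\,\partial_t\theta=\rho$. So \eqref{chain} shows that
$$
J:=\eps D[\theta(\bar w,y)]+N-k\,dy=O(\omega).
$$
As $\theta$ is odd in $t$, Claim 1 gives
\begin{equation}\label{Jz}
\langle J\rangle(x)=z+O(X/M).
\end{equation}
Hence $|z|\le CX$, and we may use this $z$ in \eqref{tangent}. In $B$ we have
$$
\sigma=A(x)z+O(|z|^2+r|z|),\qquad G(k+z,\xi)-f=\tfrac12A(x)z\cdot z+O(|z|^3+r|z|^2),
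$$
and $\sigma-\sigma(x)=O(r|z|)$. Also $Y^z$ is odd in $t$, with $\|Y^z\|_{C^1}\le C|z|$. Integrate \eqref{tangent} against $\eta_r$, and use $|N|(B)\le Cr^n$ and Claim 1:
$$
\langle\mu\rangle(x)\ge\tfrac12A(x)z\cdot z-C\big(|z|^3+r|z|+|z|X/M\big).
$$
Since $X\le M^{-2}$ and $r\le CX/M$, Claim 2 follows.

\medskip
{\sc Claim 3.} Let $V=|\psi_x-\Psi(x)|$. On $S$, let the superscript $+$ denote the trace from the side of $w^+$; off $S$ it has no effect. Then
\begin{equation}\label{poinc}
r^{-n}\int_BV\,dy\le\frac CM,\qquad\eps\int_{S^*}\eta_rV^+\,d\Hn\le\frac CM .
\end{equation}

By \eqref{chain}, $\eps D\psi=2\pi ik\psi\,dy+O(\omega)$. Hence $\eps|DV|\le\eps|D\psi_x|\le C\omega$ in $B$. The Poincar\'e inequality gives $r^{-n}\int_BV\,dy\le CMX\le C/M$. In particular $|\Psi(x)|\ge1-C/M$. Next,
$$
\eps D(\bar wV)=\eps V^+(\bar w^+-\bar w^-)\,\nu\,\Hn\res S^*+O(V\,dy+\omega).
$$
On $S^*\cap B$ we have $(\bar w^+-\bar w^-)\,\nu\cdot e(x)\ge m_0/2-C|\nu-e|$. Testing with $\eta_re(x)$, we obtain
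$$
\eps\int_{S^*}\eta_rV^+d\Hn\le C\int(\eta_r+\eps|\nabla\eta_r|)V\,dy+CX\le\frac CM,
$$
which proves Claim 3.

\medskip
To conclude we need the derivative of $\psi$ up to quadratic errors. On $S^*$ the number $j=\theta(\bar w^+,y)-\theta(\bar w^-,y)+1$ is $O(|\alpha_+|+|\alpha_-|)$. There $J$ has density $\eps j\nu$, and $\psi^+-\psi^-=2\pi i\psi^+j+O(j^2)$. By \eqref{coercive}, it follows that
$$
\eps D\psi=2\pi i\,\psi^+(k\,dy+J)+O(\mu).
$$
Differentiating $\Psi$ and integrating by parts,
$$
\eps\nabla\Psi(x)-2\pi ik(x)\Psi(x)=\int\eta_r\,\eps\,dD\psi_x+O(r)=2\pi i\int\eta_r\psi_x^+\,dJ+O(X^2+r).
$$
We replace $\psi_x^+$ by $\Psi(x)$ in the last integral. The error is at most $C\int\eta_rV^+d\omega$. The part of this integral over $S\setminus S^*$ is $O(X^2)$. By Cauchy-Schwarz, \eqref{coercive}, \eqref{poinc} and $V\le2$, the rest is $O(XM^{-1/2})$. Dividing by $2\pi i\Psi(x)$, taking real parts and using \eqref{Jz}, we get
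$$
\eps\nabla\varphi(x)-k(x)=z+O(XM^{-1/2}).
$$
Now \eqref{GL} follows from Claim 2.\qed

\subsection{The second term}

\begin{prop}\label{lower}
Let $x_0\in\Om$ with $K(x_0)>0$, and let $\delta\in(0,1)$. For every sufficiently small ball $Q$ centred at $x_0$,
$$
\liminf_{\eps\to0}\frac{\mu_\eps(Q)}{\eps|\log\eps|}\ge(1-\delta)^3K(x_0)|Q| .
$$
\end{prop}
{\sc Proof.} By \eqref{same} we can work with $\mu$. Passing to a subsequence, we may assume $\mu(Q)\le C\eps|\log\eps|$. Take $\gamma=\delta/14$.

\begin{itemize}\item{\it Choice of the slices.}\end{itemize}
Let $A_0=A(x_0)$. The vectors $A_0\nabla s(x_0)$ and $A_0\xi(x_0)$ span a plane. Choose a basis $v_1,v_2$ of this plane which is orthonormal for the scalar product $A_0^{-1}$, and put $b=dk(v_1,v_2)$. By \eqref{K}, we can orient the basis so that $b(x_0)=8\pi K(x_0)$. Moreover $A_0z\cdot z\ge(z\cdot v_1)^2+(z\cdot v_2)^2$ for all $z$. Let $Q\subset Q_0$ be so small that $A\ge(1-\delta)A_0$ and $b\ge(1-\delta)b(x_0)$ in $Q$.

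Put $l=M\sqrt\eps$ and $D=\{y\in\R^2:|y|<l\}$. Let $Q'$ be obtained from $Q$ by reducing the radius by $Cl$, so that all the points and balls used below lie in $Q$. For $x\in Q'$ we identify $y\in\R^2$ with $x+y_1v_1+y_2v_2$. Let $\hat X^2=r^{-n}\mu(B_{2r}(\cdot))\ge X^2$. We call $x$ {\it admissible} if
\begin{equation}\label{adm}
\int_{2D}\hat X^2\,dy\le l^2\eps|\log\eps|^2 .
\end{equation}
By Fubini's theorem, the points which are not admissible have measure $O(1/|\log\eps|)$. Fix an admissible $x$. All the estimates below are uniform in $x$.

\begin{itemize}\item{\it Covering the points which are not good.}\end{itemize}
If $y\in D$ is not good, then $\hat X>M^{-2}$ in the disc of centre $y$ and radius $r/C$. By \eqref{adm}, a maximal $2r/C$-separated set of such points has at most $CM^4|\log\eps|^2$ elements. So the points of $D$ which are not good lie in the interiors of finitely many discs whose radii have sum at most $CM^5\eps|\log\eps|^2\le M^6\eps/2$. Add further discs, in any way, to make the sum equal to $M^6\eps$. Apply Lemma \ref{balls} up to the time
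$$
t_1=\log\frac{\sqrt\eps/M}{M^6\eps}=\frac{1-\delta}2|\log\eps|,
$$
when the sum of the radii is $\sqrt\eps/M$.

\begin{itemize}\item{\it The total degree.}\end{itemize}
Since $\sqrt\eps/M=o(l/|\log\eps|)$, by \eqref{adm} there is a disc $D'$ concentric with $D$, of radius between $l-l/|\log\eps|$ and $l$, whose boundary avoids the discs of ${\cal B}(t_1)$ and satisfies $\int_{\partial D'}X^2\le2l\eps|\log\eps|^3$. By \eqref{GL}, the circulation of $\eps\nabla\varphi-k$ along $\partial D'$ is $O(M\eps|\log\eps|^{3/2})$. The circulation of $k$ is $\int_{D'}b\,dy=\pi M^2\eps(b(x)+o(1))$.

Let ${\cal B}'(t)$ consist of the discs of ${\cal B}(t)$ contained in $D'$, and let $d_B$ be the degree of $\Psi$ on $\partial B$. All points of $\overline{D'}$ outside the interiors of these discs are good, so $\Psi$ does not vanish there. Thus, for every $t\le t_1$,
\begin{equation}\label{degree}
\sum_{B\in{\cal B}'(t)}d_B=\deg(\Psi,\partial D')=\pi M^2(b(x)+o(1)).
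\end{equation}

\begin{itemize}\item{\it Conclusion.}\end{itemize}
For $B\in{\cal B}'(t)$, the circulation of $\eps\nabla\varphi-k$ along $\partial B$ is $\eps d_B-\int_Bb\,dy=\eps(d_B+O(M^{-2}))$. By the Cauchy-Schwarz inequality, and since $d_B$ is an integer,
$$
r(B)\int_{\partial B}A_0(\eps\nabla\varphi-k)\cdot(\eps\nabla\varphi-k)\,d{\cal H}^1\ge(1-o(1))\frac{\eps^2d_B^2}{2\pi}.
$$
Lemma \ref{balls} and \eqref{GL} now give
\begin{equation}\label{slice}
\frac1{\pi l^2}\int_D\big(\langle\mu\rangle+CM^{-1/2}X^2\big)\,dy\ge(1-\delta-o(1))\frac\eps{4\pi}\int_0^{t_1}\frac1{\pi M^2}\sum_{B\in{\cal B}'(t)}d_B^2\,dt .
\end{equation}
Integrate over the admissible points $x$. The left-hand side becomes at most $(1+CM^{-1/2})\mu(Q)$. On the right use $d_B^2\ge d_B$ and \eqref{degree}. This yields
$$
\mu(Q)\ge(1-\delta)^3\,\eps|\log\eps|\,\frac{b(x_0)}{8\pi}\,|Q|\,(1-o(1)),
$$
as required.\qed

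\begin{theorem}\label{main}
Assume \eqref{H}. Then the expansion \eqref{expansion} holds. Moreover, for every Lipschitz open set $U\subset\Om$,
\begin{equation}\label{local}
F_\eps(u_\eps;U)=\int_Uf\,dx+\eps|\log\eps|\int_UK\,dx+o(\eps|\log\eps|).
\end{equation}
\end{theorem}
{\sc Proof.} The function $K$ is continuous on the open set $\{K>0\}$, and $\mu_\eps\ge0$. By Proposition \ref{lower} and Vitali's covering theorem, for every open $U\subset\Om$
$$
\liminf_{\eps\to0}\frac{\mu_\eps(U)}{\eps|\log\eps|}\ge\int_UK\,dx .
$$
By Proposition \ref{upper} and Lemma \ref{identity}, the reverse inequality holds for the upper limit when $U=\Om$. Applying the lower bound to $U$ and to $\Om\setminus\overline U$, we find that $\mu_\eps(U)/(\eps|\log\eps|)\to\int_UK\,dx$ whenever $|\partial U|=0$. Lemma \ref{identity} then gives \eqref{local}, and \eqref{expansion} is the case $U=\Om$.\qed

\begin{remark}
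Condition \eqref{H} was used only for the upper bound. Without it, the proof shows that the lower limit of $(\min F_\eps-\int_\Om f\,dx)/(\eps|\log\eps|)$ is at least $\int_\Om K\,dx$.
\end{remark}

\section{Singular points of planar minimizers}

Let $n=2$. We denote by $\Sigma_\eps$ the set of points of $\Om\cap\overline{S_{u_\eps}}$ near which $\overline{S_{u_\eps}}$ is not a one-dimensional $C^1$ submanifold without boundary. By \cite{Dea,OAI} these are the crack tips and the triple junctions, but our proof does not use this fact.

\begin{theorem}\label{count}
Let $n=2$ and assume \eqref{H}. Then \eqref{number} holds for every open $U\subset\Om$ and every choice of the minimizers $u_\eps$.
\end{theorem}
{\sc Proof.} Fix $x_0\in U$ with $s(x_0)>1$ and $\curl k(x_0)\ne0$; equivalently, $K(x_0)>0$. We keep the notation of the proof of Proposition \ref{lower}, and we also require $K\le(1+\delta)K(x_0)$ in $Q$. The map $y\mapsto x+y_1v_1+y_2v_2$ is now an affine bijection with Jacobian $\sqrt{\det A_0}$.

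\medskip
{\sc Claim 1.} Let $B$ be a closed disc of the $y$-plane whose boundary consists of good points. If the open $r$-neighbourhood $B^r$ of its image contains no point of $\Sigma_\eps$, then $d_B$ is even.

\medskip
The set $\overline{S_{u_\eps}}\cap B^r$ is a relatively closed $C^1$ curve without boundary, possibly disconnected, in the convex set $B^r$. Counting crossings modulo $2$, we find a function $\tau$ with values $\pm1$ which is locally constant off this curve and changes sign across it. Put $\tilde\psi=\tau\exp(\pi i\,\theta(\bar w,\cdot))$, so that $\tilde\psi^2=\psi$. Since $\exp(\pi i\theta(\pm m,\cdot))=\mp i$, the jump of $\tilde\psi$ on $S^*$ is $O(|\alpha_+|+|\alpha_-|)$. By Theorem \ref{dlb}, its other jumps lie in $S\setminus S^*$, up to a negligible set. Therefore
$$
\eps D\tilde\psi=\pi ik\tilde\psi\,dy+O(\omega)\qquad\text{in }B^r .
$$
On $\partial B$ define $\tilde\Psi$ from $\tilde\psi$ as $\Psi$ was defined from $\psi$, with $k/2$ in place of $k$. It is continuous. The first estimate in \eqref{poinc} holds for $\tilde\psi$ with the same proof, and squaring gives $|\tilde\Psi^2-\Psi|\le C/M$ on $\partial B$. Hence $d_B=2\deg(\tilde\Psi,\partial B)$.

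\medskip
Let $C_1$ be such that two points at distance at most $r$ have $y$-coordinates at distance at most $C_1r$. Let $\nu_\eps(x)$ be the number of points of $\Sigma_\eps$ in $\{|y|\le l+C_1r\}$.

\medskip
{\sc Claim 2.} For admissible $x$, the discs can be chosen so that for all $t\le t_1$
$$
\sum_{B\in{\cal B}'(t)}d_B^2\ge2\pi M^2(b(x)-o(1))-\nu_\eps(x).
$$

There is nothing to prove if $\nu_\eps(x)\ge2\pi M^2b(x)$. Otherwise we include, among the further discs of the initial family, those of radius $C_1r$ centred at these $\nu_\eps(x)$ points. This is allowed, because their radii have sum $O(M^3\eps)$. If $B\in{\cal B}'(t)$ has odd degree, then by Claim 1 it meets one of the added discs, and hence contains it. So at most $\nu_\eps(x)$ discs of ${\cal B}'(t)$ have odd degree. Now $d^2\ge2d$ for even $d$ and $d^2\ge2d-1$ for all $d$, and Claim 2 follows from \eqref{degree}.

\medskip
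By Fubini's theorem,
$$
\int_{Q'}\frac{\nu_\eps(x)}{\pi M^2}\,dx\le(1+o(1))\sqrt{\det A_0}\;\eps\,\#(\Sigma_\eps\cap Q).
$$
Insert Claim 2 in \eqref{slice} and integrate over the admissible points. By Theorem \ref{main} and \eqref{same}, $\mu(Q)/(\eps|\log\eps|)\to\int_QK\,dx$. We obtain
$$
(1+\delta)K(x_0)|Q|\ge(1-\delta)^2\Big[2(1-\delta)K(x_0)|Q|-\frac{\sqrt{\det A_0}}{8\pi}\liminf_{\eps\to0}\eps\,\#(\Sigma_\eps\cap Q)\Big].
$$
Since $8\pi K(x_0)=\sqrt{\det A_0}\,|\curl k(x_0)|$, this means that
$$
\liminf_{\eps\to0}\eps\,\#(\Sigma_\eps\cap Q)\ge\Big(2(1-\delta)-\frac{1+\delta}{(1-\delta)^2}\Big)|\curl k(x_0)|\,|Q|
$$
for all sufficiently small discs $Q$ centred at $x_0$. The factor in parentheses tends to $1$ as $\delta\to0$, and Vitali's covering theorem completes the proof.\qed

\begin{remark}
For $g=x_1x_2$ we have $s=|x|$ and $|\nabla_\tau s|=|x_1^2-x_2^2|/|x|^2$, and \eqref{H} holds in every $\Om$. Hence, for small $\eps$, every minimizer has at least a positive multiple of $1/\eps$ singular points in any given open subset of $\Om\cap\{|x|>1\}$. On the other hand, by Theorem \ref{first}, it has no edges in any given compact subset of $\Om\cap\{|x|<1\}$. The constant in \eqref{number} is the density of vortices of the competitors in Lemma \ref{away}. We do not prove a matching upper bound for $\#\Sigma_\eps$, and the argument does not distinguish crack tips from triple junctions.
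\end{remark}

\end{document}
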